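\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\w}{\wedge}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ka}{K{\"a}hler }

\title[Almost K{\"a}hler 4-manifolds and the second Gray condition]
{Compact almost K{\"a}hler 4-manifolds with the second curvature condition
of Gray: an elementary proof of integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A Riemannian metric $g$ and a $g$-orthogonal almost complex structure $J$
form an {\it almost K{\"a}hler structure} when the 2-form
$\Om=g(J\cdot,\cdot)$ is closed. The structure is {\it K{\"a}hler} when $J$
is also integrable, or equivalently when $\Om$ is parallel. Goldberg
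\cite{Go} conjectured that on a compact manifold the Einstein equation forces
integrability, and Sekigawa \cite{Se} confirmed this for non-negative scalar
curvature. One may ask the same question for other curvature conditions, such
as the {\it second curvature condition of Gray} \cite{Gr},
$$ (G_2)\qquad R_{XYZW}-R_{JXJYZW}=R_{JXYJZW}+R_{JXYZJW},$$
which holds on every \ka manifold. From dimension 6 on the answer is
negative \cite{DM}.

In dimension 4, Apostolov and Dr\u{a}ghici \cite[Theorem 1]{AD} proved that a
compact non-\ka example would have zero signature and zero Euler number, and
would carry an orthogonal \ka structure of the opposite orientation making it
a minimal surface of class VI. With Kotschick \cite{ADK} they then excluded
this case too. We give a short proof of the complete statement, which
contains both assertions of \cite[Theorem 1]{AD}.

\begin{theo}\label{th1}
Every compact almost \ka 4-manifold satisfying $(G_2)$ is K{\"a}hler.
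\end{theo}

The proof in \cite{AD,ADK} depends on Seiberg--Witten theory and on the
Kodaira classification. A second proof is due to Apostolov, Armstrong and
Dr\u{a}ghici \cite{AAD1}. By analysing the $U(2)$-components of the curvature
and of the differential Bianchi identity, and integrating a Frobenius system,
they show that a non-\ka example is locally isometric to Kowalski's
3-symmetric space \cite{Ko}. Compactness is then ruled out by Wall's
classification of geometric complex surfaces \cite{Wa}. The same authors
later treated the weaker third condition of Gray \cite{AAD2}, using the
Kodaira classification and results on holomorphic foliations. The local
theory of $(G_2)$ in all dimensions was developed by Nagy \cite{Na1,Na2}.

Our proof has a local and a global step, as in \cite{AAD1}, and both are
elementary. The curvature is used once, to find the types of two 2-forms.
From there the identity $d^2=0$ leads to the Maurer--Cartan equations of the
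group $\RR^2\rtimes SL(2,\RR)$. A commutator computation with $2\times2$
matrices shows that the universal cover of this group has no cocompact
lattice. We need no decomposition of the Weyl tensor, no Weitzenb{\"o}ck
formula, no characteristic classes and no classification theorem. Beyond
basic Riemannian geometry, the only result quoted is that an action of a Lie
algebra on a compact manifold integrates to a group action.

\vspace{0.2cm}

Section 2 contains the local step. Its starting point, the Ricci identity for
a frame of self-dual forms, is taken from \cite[Section 3]{AD} and
\cite[Section 2]{AAD1}. The device of differentiating it and separating types
has a counterpart in \cite[Section 3]{Na1}. Section 3 contains the global
step and the proof of Theorem \ref{th1}. Remarks 1 and 2 say which of the
intermediate statements were known; what we offer is their short derivation.

\section{Almost K{\"a}hler 4-manifolds satisfying the second Gray condition}

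Throughout this section $(M,g,J,\Om)$ is a connected almost \ka 4-manifold
satisfying $(G_2)$, not necessarily compact, and $\na$ is its Levi-Civita
connection.

\subsection{The connection on the self-dual forms}

We extend $g$, the curvature $R$ and the inner product
$\langle\cdot,\cdot\rangle$ of forms complex-multilinearly, and put
$\om=-2i\Om$. A {\it unitary coframe} is a local pair $(\al,\be)$ of
$(1,0)$-forms with
$$\om=\al\w\bar\al+\be\w\bar\be .$$
The norm of a $(1,0)$-form is defined by $|p\al+q\be|^2=|p|^2+|q|^2$. A
{\it gauge} is a local $(2,0)$-form $\phi=\al\w\be$, where $(\al,\be)$ is a
unitary coframe.

The forms $\om,\phi,\bar\phi$ span the parallel subbundle
$\La^+M\otimes{\mathbb C}$, and their only non-zero inner products are
$\langle\om,\om\rangle=-8$ and $\langle\phi,\bar\phi\rangle=4$. Since $\na$
is metric and $\bar\om=-\om$, there are a complex 1-form $a$ and an imaginary
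1-form $\xi$ such that
\begin{equation}\label{conn}
\na\phi=-\xi\otimes\phi-\bar a\otimes\om,\qquad
\na\om=2a\otimes\phi-2\bar a\otimes\bar\phi .
\end{equation}
Skew-symmetrize these relations. The two terms of
$0=d\om=2a\w\phi-2\bar a\w\bar\phi$ have types $(2,1)$ and $(1,2)$, so we get
\begin{equation}\label{dphi}
d\phi=-\xi\w\phi-\bar a\w\om,\qquad a\w\phi=0 .
\end{equation}
Thus $a$ has type $(1,0)$. If $t$ is a real function, (\ref{conn}) shows that
\begin{equation}\label{gauge}
\phi\mapsto e^{it}\phi\quad\mbox{ entails }\quad
a\mapsto e^{-it}a,\quad \xi\mapsto\xi-i\,dt .
\end{equation}
Hence $c=|a|^2$ is a function on all of $M$. It vanishes identically exactly
when the structure is K{\"a}hler.

\begin{Lemma}\label{lem1}
The function $c$ is constant, and in any gauge
\begin{equation}\label{da}
da=\xi\w a+c\,\bar\phi,\qquad (d\xi+c\,\om)\w a=0 .
\end{equation}
\end{Lemma}
\noindent
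{\it Proof:} Take $X,Y$ of type $(1,0)$, and let $JZ=i\epsilon Z$,
$JW=i\epsilon'W$ with $\epsilon,\epsilon'=\pm1$. Then $(G_2)$ reads
$(2+\epsilon+\epsilon')R_{XYZW}=0$. This says that $R$, as an operator on
2-forms, preserves $\La^{0,2}M$. Being real and symmetric, it also preserves
$\La^{2,0}M$ and $\La^{1,1}M$.

Identify 2-forms with skew-symmetric endomorphisms. Up to a sign fixed by
conventions, the Ricci identity is
$(d^\na\na\phi)(X,Y)=[R(X\w Y),\phi]$. Therefore
$\langle d^\na\na\phi,\psi\rangle=\pm R([\phi,\psi])$ for every 2-form
$\psi$. The bracket on $\La^+M\cong{\mathfrak{so}}(3)$ is a multiple of the
vector product, so $[\phi,\om]\in{\mathbb C}\phi$ and
$[\phi,\bar\phi]\in{\mathbb C}\om$. On the other hand, (\ref{conn}) gives
$$d^\na\na\phi=-(d\xi+2a\w\bar a)\otimes\phi-(d\bar a+\xi\w\bar a)\otimes\om .$$
Taking $\psi=\bar\phi$, we see that $d\xi$ has type $(1,1)$. Taking
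$\psi=\om$, we see that $d\bar a+\xi\w\bar a$ has type $(2,0)$. By
conjugation, $da=\xi\w a+h\bar\phi$ for some function $h$.

Now differentiate $a\w\phi=0$, using (\ref{dphi}):
$$0=h\,\bar\phi\w\phi+a\w\bar a\w\om=(c-h)\,\al\w\bar\al\w\be\w\bar\be .$$
So $h=c$, which is the first equation in (\ref{da}). Differentiating that
equation, and using $d\bar\phi=\xi\w\bar\phi+a\w\om$, we find
$$0=(d\xi+c\,\om)\w a+dc\w\bar\phi .$$
The two terms have types $(2,1)$ and $(1,2)$, so both vanish. In particular
the $(1,0)$-part of $dc$ is zero, and since $c$ is real, $dc=0$. $\square$

\subsection{The structure equations in the non-K{\"a}hler case}

Suppose that $c>0$. Replacing $g$ by $cg$ multiplies $\phi$ and $\om$ by $c$
and leaves $a$ and $\xi$ unchanged, so we may assume $c=1$. Then $a$ has norm
one, and each gauge $\phi$ determines a unique unitary coframe $(\al,\be)$
with
$$\al=a,\qquad \al\w\be=\phi .$$

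\begin{prop}\label{prop1}
This coframe satisfies
\begin{equation}\label{MC}
d\al=\xi\w\al+\bar\al\w\bar\be,\qquad d\be=-2\xi\w\be,\qquad
d\xi=-\be\w\bar\be .
\end{equation}
\end{prop}
\noindent
{\it Proof:} The first equation is contained in (\ref{da}). It gives
$d(\al\w\bar\al)=0$, and then $d(\be\w\bar\be)=0$ because $\om$ is closed.

By (\ref{da}), the imaginary 2-form $d\xi+\om$ is divisible by $\al$, hence
also by $\bar\al$. So there is a real function $f$ with
\begin{equation}\label{dxi}
d\xi=-\be\w\bar\be+f\,\al\w\bar\al .
\end{equation}
Substituting $\phi=\al\w\be$ and the value of $d\al$ into (\ref{dphi}), we
obtain $\al\w(d\be+2\xi\w\be)=0$. Thus
$d\be=-2\xi\w\be+\al\w(p\bar\al+q\be+r\bar\be)$ for some functions $p,q,r$,
and
$$0=d(\be\w\bar\be)=\al\w(p\bar\al+q\be)\w\bar\be
-\be\w\bar\al\w(\bar p\al+\bar q\bar\be).$$
The four 3-forms appearing here are independent. So $p=q=0$, that is,
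\begin{equation}\label{dbe}
d\be=-2\xi\w\be+r\,\al\w\bar\be .
\end{equation}

It remains to show that $f=r=0$. Differentiating (\ref{dxi}) and (\ref{dbe})
gives
\begin{eqnarray}
0&=&df\w\al\w\bar\al,\label{dd1}\\
0&=&(dr+5r\xi)\w\al\w\bar\be-(2f+|r|^2)\,\al\w\bar\al\w\be .\label{dd2}
\end{eqnarray}
The product of (\ref{dd2}) with $\bar\be$ shows that $2f=-|r|^2$. Then
(\ref{dd2}) says that
$$dr+5r\xi=u\al+v\bar\be$$
for some functions $u,v$. As $\xi$ is imaginary,
$$-2df=d|r|^2=\bar r(u\al+v\bar\be)+r(\bar u\bar\al+\bar v\be),$$
so (\ref{dd1}) yields $\bar rv=0$. On the open set where $r\neq0$ we
therefore have $5\xi=(u/r)\al-dr/r$, and hence
$$5\,d\xi\w\al\w\bar\al=(u/r)\,d\al\w\al\w\bar\al=0 .$$
But $d\xi\w\al\w\bar\al$ vanishes nowhere, by (\ref{dxi}). Thus $r\equiv0$,
and so $f\equiv0$. $\square$

\vspace{0.2cm}
\noindent
{\bf Remark 1.} The constancy of $c$ and the closedness of $\al\w\bar\al$
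were first obtained in \cite[Corollary 3 and Proposition 2]{AD}.
Proposition \ref{prop1} is a moving frame version of the local rigidity
theorem \cite[Theorem 1]{AAD1}. It also displays the opposite \ka structure
of \cite{AD}: by (\ref{MC}), the almost complex structure with $(1,0)$-forms
$\bar\al,\be$ is integrable, and its fundamental form
$\frac i2(\be\w\bar\be-\al\w\bar\al)$ is closed. $\Diamond$

\section{The unimodular affine group and the compact case}

Let $S$ be the universal covering group of $SL(2,\RR)$, and write $\dot A$
for the image in $SL(2,\RR)$ of $A\in S$. Let $G=\RR^2\rtimes S$, with the
product
$$(v,A)(w,B)=(v+\dot Aw,\,AB).$$
This group is simply connected. Its Lie algebra ${\mathfrak g}$ consists of
the affine maps of the plane with traceless linear part.

\begin{Lemma}\label{lem2}
There is no discrete subgroup $\Gamma\subset G$ with $\Gamma\backslash G$
compact.
\end{Lemma}
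\noindent
{\it Proof:} Suppose there is one, and write $G=\Gamma K$ with $K$ compact.
The conjugates in $G$ of the non-trivial elements of $\Gamma$ form the set
$\{k^{-1}\gamma k: k\in K,\ 1\neq\gamma\in\Gamma\}$. This set is closed, so it
misses a neighbourhood $V$ of the identity. Choose an open neighbourhood $U$
of $1$ in $S$ such that $\{0\}\times U\subset V$ and $A\mapsto\dot A$ is
injective on $U$. We make three observations.

\vspace{0.2cm}
\noindent
(a) {\it If $(v,1)\in\Gamma$, then $v=0$.}
Indeed, $(v,1)$ is conjugate to $(\dot Bv,1)$ for every $B\in S$, and
$\dot Bv$ can be made arbitrarily small.

\vspace{0.2cm}
\noindent
(b) {\it If $(v,A)\in\Gamma$ and $A\in U$, then ${\rm tr}\,\dot A=2$.}
Otherwise $\det(\dot A-I)=2-{\rm tr}\,\dot A\neq0$, so $v=(\dot A-I)w$ for
some $w$. Conjugation by $(w,1)$ then takes the non-trivial element $(v,A)$
to $(0,A)\in V$.

\vspace{0.2cm}
\noindent
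(c) {\it For every $e\in\RR^2$ there are $(v_n,A_n)\in\Gamma$ and
$t_n\to\infty$ with $A_n\to1$ and $v_n/t_n\to e$.}
Since $(te,1)\in\Gamma K$, for each $t>0$ there is an element
$\gamma_t=(te+w_t,B_t)\in\Gamma$ with $(w_t,B_t)$ in the compact set
$K^{-1}$. Choose $t_n\to\infty$ so that $B_{t_n}$ converges and
$t_{n-1}/t_n\to0$, and put $(v_n,A_n)=\gamma_{t_n}\gamma_{t_{n-1}}^{-1}$.
Then $A_n=B_{t_n}B_{t_{n-1}}^{-1}\to1$ and $v_n=t_ne+O(t_{n-1})$.

\vspace{0.2cm}
By (c) we can fix $(v,A)\in\Gamma$ with $v\neq0$ and $A\in U$. By (a),
$A\neq1$, so $N=\dot A-I\neq0$. Pick $e$ with $Ne\neq0$, take $(v_n,A_n)$ as
in (c), and put $N_n=\dot A_n-I$. For large $n$ the elements $A_n$, $AA_n$
and $AA_nA^{-1}A_n^{-1}$ all lie in $U$.

Applying (b) to $(v,A)$, to $(v_n,A_n)$ and to their product, we find that
$N$ and $N_n$ are nilpotent and that ${\rm tr}(NN_n)=0$. In a basis where
$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, the last
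equation says that $N_n$ is upper triangular. Being nilpotent, $N_n$ is then
a multiple of $N$. So $\dot A$ and $\dot A_n$ commute, and
$AA_nA^{-1}A_n^{-1}=1$ by the choice of $U$.

The commutator of $(v,A)$ and $(v_n,A_n)$ is therefore of the form $(w,1)$,
and it is trivial by (a). This means that $v+\dot Av_n=v_n+\dot A_nv$, or
$$Nv_n=N_nv .$$
Dividing by $t_n$ and letting $n\to\infty$, we get $Ne=0$, a contradiction.
$\square$

\vspace{0.2cm}
\noindent
{\bf Remark 2.} Lemma \ref{lem2} is known. It is the reason why the geometry
$F^4$ has no compact quotient \cite{Wa}, and it can be deduced from the
general theory of lattices and radicals \cite[Chapter VIII]{Ra}. Our direct
argument combines two classical devices: the closedness of conjugacy classes
in a cocompact lattice, and the use, going back to Bieberbach and Zassenhaus,
of commutators of elements with linear part near the identity. Finite
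covolume would not suffice, as the preimage in $G$ of
${\mathbb Z}^2\rtimes SL(2,{\mathbb Z})$ shows. $\Diamond$

\vspace{0.2cm}

We shall use the integration theorem of Lie and Palais \cite{Pa} in the
following form. {\it Let $G$ be a simply connected Lie group with Lie algebra
${\mathfrak g}$, and let $X\mapsto X^*$ be a Lie algebra homomorphism from
${\mathfrak g}$ to the vector fields on a compact manifold $P$. Then there is
a smooth right action of $G$ on $P$ in which $\exp(tX)$ acts by the flow of
$X^*$.}

\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{th1}:} We may assume that $M$ is connected.
Suppose that it is not K{\"a}hler, and normalize $c=1$ as in subsection 2.2.
Let $P\subset\La^{2,0}M$ be the circle bundle whose local sections are the
gauges. It is a compact connected 5-manifold.

A gauge $\phi$ gives a fibre coordinate $t$ on $P$, the points of $P$ being
written as $e^{it}\phi$. By (\ref{gauge}), the 1-forms
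$$e^{-it}\al,\qquad e^{2it}\be,\qquad \xi-i\,dt$$
do not depend on the choice of $\phi$, so they are defined on all of $P$. We
denote them again by $\al,\be,\xi$. They still satisfy (\ref{MC}), because
the terms in $dt$ on the two sides agree. Moreover,
$\al,\bar\al,\be,\bar\be,\xi$ are linearly independent at every point of $P$.
Put
$$\Theta=\begin{pmatrix}-\xi&\bar\be&\al\\ \be&\xi&\bar\al\\0&0&0
\end{pmatrix}.$$
Acting on the columns $(z,\bar z,1)$, matrices of this shape represent the
maps $z\mapsto-\xi z+\bar\be\bar z+\al$ with $\xi$ imaginary. These are
exactly the affine maps of ${\mathbb C}=\RR^2$ with traceless linear part.
So $\Theta$ maps each tangent space of $P$ isomorphically onto
${\mathfrak g}$, and the equations (\ref{MC}) with their conjugates read
$$d\Theta+\Theta\w\Theta=0 .$$

For $X\in{\mathfrak g}$ define a vector field $X^*$ on $P$ by
$\Theta(X^*)=X$. Evaluating the last equation on $X^*,Y^*$ gives
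$[X^*,Y^*]=[X,Y]^*$, so these fields generate a right action of $G$ on $P$.
Since $X\mapsto X^*$ is an isomorphism onto each tangent space, the orbits
are open and the stabilizers are discrete. As $P$ is connected, there is only
one orbit. Hence the compact manifold $P$ is diffeomorphic to
$\Gamma\backslash G$ for a discrete subgroup $\Gamma$, which contradicts
Lemma \ref{lem2}. $\square$

\end{document}
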